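\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\seq{\subseteq}
\def\tp{\operatorname{tp}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\kM{\mathfrak{M}}
\def\miff{\makebox[.5in]{$\Leftrightarrow$}}

\newcommand{\claim}{\hfill$\dashv_{\text{\scriptsize{claim}}}$}

\title[Associativity and $2$-dependence]{Associativity of the Morley product and $2$-dependence}
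\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that the Morley product of Keisler measures is associative in an NTP$_2$ theory if and only if the theory is $2$-dependent. More generally, associativity holds in every theory that does not code arbitrary partitions of finite linear orders into intervals, and it fails in every theory with IP$_2$.
\end{abstract}

\maketitle

Throughout, $\cU$ is a monster model of a complete $\cL$-theory $T$, and $M\prec\cU$ is small. We write $\kM_x(M)$ for the Keisler measures over $M$ in the variables $x$, viewed as (completed) regular Borel probability measures on $S_x(M)$. An $M$-invariant measure $\mu\in\kM_x(\cU)$ and an $\cL_M$-formula $\phi(x,y)$ determine a function $F^\phi_\mu$ on $S_y(M)$, which sends $\tp(b/M)$ to $\mu(\phi(x,b))$.

Given such a $\mu$ and some $\lambda\in\kM_y(M)$, we say that the \textbf{Morley product} $\mu\otimes\lambda$ is \textbf{defined} if every $F^\phi_\mu$ is $\lambda$-measurable. It is then the measure in $\kM_{xy}(M)$ with
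\[
(\mu\otimes\lambda)(\phi(x,y))=\int_{S_y(M)}F^\phi_\mu\,d\lambda.
\]
For a global measure $\nu$, the product $\mu\otimes\nu$ is \textbf{defined} if $\mu\otimes(\nu|_{M'})$ is defined for all small $M'\succeq M$. In this case these products cohere to a global measure. Products with left factor $\mu$ are always defined when $\mu$ is \textbf{Borel-definable} over $M$, that is, when the functions $F^\phi_\mu$ are Borel.

We say that the Morley product is \textbf{associative in $T$} if the following holds for every $M$, all $M$-invariant $\mu\in\kM_x(\cU)$ and $\nu\in\kM_y(\cU)$, and every $\lambda\in\kM_z(M)$: whenever $\mu\otimes\nu$, $\nu\otimes\lambda$, and $\mu\otimes(\nu\otimes\lambda)$ are defined, so is $(\mu\otimes\nu)\otimes\lambda$, and
\[
(\mu\otimes\nu)\otimes\lambda=\mu\otimes(\nu\otimes\lambda).
\]
By varying $M$, one obtains the same statement for global $\lambda$.

Hrushovski and Pillay \cite{HP} introduced the product in NIP theories, where they showed that all invariant measures are Borel-definable. After Krupi\'{n}ski noticed a gap in the argument outlined in \cite[Chapter 7]{NIPguide}, associativity for NIP theories was established by Conant and Gannon \cite[Theorem 2.2]{CG}. Their proof passes to smooth extensions, which need not exist outside of NIP. In arbitrary theories, Conant, Gannon, and Hanson proved associativity for Borel-definable measures when the language and the base are countable, or when $\mu$ is definable \cite[Theorems 2.13 and 2.18]{CGH}. They also found a counterexample in the random ternary relation, whose theory is simple \cite[Section 3]{CGH}. This leaves the problem of determining which theories have an associative Morley product. We solve it for NTP$_2$ theories, and so in particular for simple theories. The answer is Shelah's notion of $2$-dependence \cite{Sh,CPT}.

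\begin{thmA}
Assume $T$ is NTP$_2$. Then the Morley product is associative in $T$ if and only if $T$ is $2$-dependent.
\end{thmA}

Besides NIP theories, the positive direction covers the random graph and infinite-dimensional symplectic spaces over finite fields (see \cite[Example 2.2]{CPT}). The negative direction covers, for instance, pseudofinite fields. Theorem A follows at once from three statements about arbitrary theories. They involve a combinatorial property of ternary formulas that we call \emph{coding intervals} (Definition \ref{def:main}).

\begin{thmB}
Let $T$ be any complete theory.
\begin{enumerate}[$(a)$]
\item If $T$ does not code intervals, then the Morley product is associative in $T$.
\item If $T$ codes intervals, then $T$ has TP$_2$ or IP$_2$.
\item If $T$ has IP$_2$, then there are $M\prec\cU$, global types $p$ and $q$ finitely satisfiable in $M$, and $\lambda\in\kM_z(M)$ such that $(p\otimes q)\otimes\lambda$ and $p\otimes(q\otimes\lambda)$ are defined and distinct.
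\end{enumerate}
\end{thmB}

The three parts are proved in Sections \ref{sec:main}, \ref{sec:NTP2}, and \ref{sec:fail}. Part $(a)$ holds one formula at a time, and it also applies to all binary theories. In Section \ref{sec:extra}, we show that NTP$_2$ cannot be dropped from Theorem A, and that the Fubini identity for Borel sets discussed in \cite{CG} is false even in the real field.

\section{Preliminaries on measures and patterns}\label{sec:prelim}

Let $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$, and let $[I]^m$ be the set of $m$-element subsets of $I$. By a measure on a compact Hausdorff space we mean a completed regular Borel probability measure. Spaces of measures carry the weak-$*$ topology.

\begin{fact}\label{fact:radon}
Let $\rho\colon X\to Y$ be a continuous map of compact Hausdorff spaces, and let $\sigma$ be a measure on $X$.
\begin{enumerate}[$(a)$]
\item Any union of open subsets of $X$ differs from a countable subunion by a $\sigma$-null set.
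\item A function $h\colon Y\to[0,1]$ is $\rho_*\sigma$-measurable if and only if $h\circ\rho$ is $\sigma$-measurable.
\item Let $\cK$ be a closed convex set of measures on $X$, and let $\Sigma\seq Y$ be closed. If $\rho_*\cK$ contains the Dirac measure at each point of $\Sigma$, then it contains every measure concentrated on $\Sigma$.
\end{enumerate}
\end{fact}
\begin{proof}
Part $(a)$ follows from inner regularity. For the nontrivial direction of $(b)$, approximate a measurable set $\rho^{-1}(A)$ and its complement from inside by compact sets, and take their images. For $(c)$, note that $\rho_*\cK$ is closed and convex, and that the finitely supported measures are dense among the measures on $\Sigma$.
\end{proof}

\begin{remark}\label{rem:fiber}
Let $\mu\in\kM_x(\cU)$ and $\nu\in\kM_y(\cU)$ be $M$-invariant, and let $t=\tp(c/M)\in S_z(M)$. Then $\nu\otimes t\in\kM_{yz}(M)$ is defined. For any small model $M'\supseteq Mc$, it is the image of $\nu|_{M'}$ under the map $\tp(b/M')\mapsto\tp(b,c/M)$. Suppose $\mu\otimes\nu$ is defined, and let $\theta(x,y,z)$ be an $\cL_M$-formula. By Fact \ref{fact:radon}$(b)$, $F^\theta_\mu$ is $(\nu\otimes t)$-measurable, and
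\[
(\mu\otimes\nu)(\theta(x,y,c))=\int_{S_{yz}(M)}F^\theta_\mu\,d(\nu\otimes t).
\]
In particular, $\mu\otimes\nu$ is $M$-invariant.
\end{remark}

An equivalence relation on a linear order is \textbf{convex} if its classes are intervals.

\begin{definition}\label{def:main}$~$
\begin{enumerate}
\item A formula $\phi(x,y)$ has \textbf{TP$_2$} if there are $k\in\N$ and $(d_{u,v})_{u,v\in\N}$ such that $\{\phi(x,d_{u,v}):v\in\N\}$ is $k$-inconsistent for each $u$, while $\{\phi(x,d_{u,h(u)}):u\in\N\}$ is consistent for each $h\colon\N\to\N$.
\item A formula $\theta(x,y,z)$ has \textbf{IP$_2$} if for every $n$ there are $b_1,\ldots,b_n$ and $c_1,\ldots,c_n$ such that each subset of $[n]\times[n]$ has the form $\{(i,j):\cU\models\theta(a,b_i,c_j)\}$ for some $a$.
\item An \textbf{interval pattern of size $n$} for $\theta(x,y,z)$ consists of tuples $a_1,\ldots,a_n$ and $b_1,\ldots,b_n$, together with a tuple $c_E$ for each convex equivalence relation $E$ on $[n]$, such that
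\[
\cU\models\theta(a_k,b_i,c_E)\miff iEk\qquad\text{for all $E$ and all $1\leq i\leq k\leq n$.}
\]
The formula $\theta$ \textbf{codes intervals} if it has interval patterns of all sizes.
\end{enumerate}
The theory $T$ has one of these properties if some formula does. It is \textbf{NTP$_2$} if it does not have TP$_2$, and \textbf{$2$-dependent} if it does not have IP$_2$.
\end{definition}

Allowing parameters in these formulas makes no difference for $T$, since the parameters can be absorbed into the last variable. Also, IP$_2$ is preserved under permutations of the three variables \cite[Corollary 5.3]{CPT}, and so a formula with IP$_2$ codes intervals. Recall that $T$ is \textbf{binary} if every formula is equivalent to a Boolean combination of formulas in at most two singleton variables.

\begin{proposition}\label{prop:examples}
If $T$ is NIP or binary, then $T$ does not code intervals.
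\end{proposition}
\begin{proof}
In an interval pattern of size $n$, the formulas $\theta(x,y,c_E)$ shatter the $n-1$ pairs $(a_{i+1},b_i)$. This settles the NIP case.

If $T$ is binary, then $\theta$ is a Boolean combination of a finite set $\Delta$ of formulas, each omitting one of $x$, $y$, $z$. An interval pattern restricts to an interval pattern on any subset of $[n]$. So if $\theta$ codes intervals, Ramsey's theorem gives arbitrarily large patterns in which the pairs $(a_k,b_i)$ with $i<k$ all agree on $\Delta$. Let $E$ have classes $\{1,2\},\{3,4\},\ldots$, and choose even $k<l$ such that $(a_k,c_E)$ and $(a_l,c_E)$ agree on $\Delta$. Then $\theta(a_k,b_{k-1},c_E)$ and $\theta(a_l,b_{k-1},c_E)$ have the same truth value, which is a contradiction.
\end{proof}

We need one substantial result from probability, namely, the ordered version of the Aldous--Hoover theorem (see \cite{Kal92} or \cite[Theorem 7.15]{KalBk}). A family $(A_S)$ of random variables, indexed by the finite subsets of $\N$, is \textbf{spreadable} if it has the same distribution as $(A_{h(S)})$ for every strictly increasing $h\colon\N\to\N$.

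\begin{theorem}[Kallenberg]\label{thm:Kal}
Let $(A_S)$ be a spreadable family with values in a countable set. Let $(\xi_S)$ be independent uniform variables in $[0,1]$, also indexed by the finite subsets of $\N$. Then there are Borel functions $f_d$ on $[0,1]^{2^d}$ such that $(A_S)$ has the same distribution as the family $\big(f_{|S|}((\xi_I)_{I\seq S})\big)$. Here subsets of $S$ are identified with subsets of $[|S|]$ via the increasing bijection.
\end{theorem}

\section{Associativity}\label{sec:main}

The idea of the proof is easiest to see when $\mu$ and $\nu$ are types $p$ and $q$. Suppose associativity fails at $\theta(x,y,z)$. After possibly negating $\theta$, we will find a nonempty set $Z\seq S_z(M)$ and a closed set $C\seq S_{yz}(M)$ with two properties. First, $F^\theta_p$ vanishes on $C$ and equals $1$ at $q\otimes t$ for each $t\in Z$. Second, each $t\in Z$ is a limit of types $t'\in Z$ along which $q\otimes t'$ approaches $C$.

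Now take several tuples $c$ whose types lie in $Z$, and alternately realize $q$ and $p$ over everything chosen so far. This produces $b_1,a_1,b_2,a_2,\ldots$ such that $\theta(a_k,b_i,c)$ holds for $i\leq k$. Between two rounds, we may pass to a limit in the type of any one of the tuples $c$. Doing so preserves the truth values already decided, but moves each existing $\tp(b_i,c/M)$ into $C$. Hence $\theta(a_k,b_i,c)$ fails for these $i$ and all later $k$. In this way, each $c$ can be made to record a prescribed partition of the rounds into intervals.

For measures, this construction only gives a random array in which the probabilities reflect the partition. So our first task is to extract an exact pattern from such an array.

\subsection{Random interval patterns}
This subsection involves no model theory. Fix real numbers $0<r<s<1$ and $\delta>0$.

\begin{definition}\label{def:array}
Let $I$ be $[N]$ or $\N$. An \textbf{$(r,s,\delta)$-array on $I$ with $m$ breaks} is a family of events $G(i,B)$ and $\Theta(k,i,B)$ in some probability space, where $B\in[I]^m$ and $i,k\in I\setminus B$ with $i<k$. We require the following for all $B$, $i$, and $k_1<\ldots<k_l$ in $I\setminus B$ with $i<k_1$:
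\begin{enumerate}
\item[(A1)] $\bP(G(i,B))\geq\delta$;
\item[(A2)] if $B$ meets the interval $(i,k_1)$, then $\bP\big(G(i,B)\cap\bigcap_{j=1}^l\Theta(k_j,i,B)\big)\leq r^l$;
\item[(A3)] if $B$ misses the interval $(i,k_l)$, then $\bP\big(G(i,B)\setminus\bigcup_{j=1}^l\Theta(k_j,i,B)\big)\leq(1-s)^l$.
\end{enumerate}
An outcome \textbf{contains an interval pattern of size $n$} if there are $i_1<k_1<\ldots<i_n<k_n$ in $I$ and, for each convex equivalence relation $E$ on $[n]$, a set $B_E\in[I]^m$ avoiding these indices, such that for $a\leq b$ the event $\Theta(k_b,i_a,B_E)$ occurs if and only if $aEb$.
\end{definition}

\begin{lemma}\label{lem:spikes}
For all $n,P\in\N$ there is $m_0$ with the following property. Let $\Gamma$ be a finite linear order with $|\Gamma|\geq m_0$. Let $e_{cd}$, for $c\leq d$ in $\Gamma$, be $\{0,1\}$-valued random variables with $\bE e_{cc}\geq s$, and with $\bE e_{cd}\leq r$ when $c<d$. Then there are $c^\pi_1<\ldots<c^\pi_n$ in $\Gamma$, for $\pi\in[P]$, such that for each function $\ell\colon[P]\to[n]$ the following event has positive probability:
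\[
\text{for all $\pi\in[P]$ and $j\leq\ell(\pi)$,}\qquad e_{c^\pi_j\,c^\pi_{\ell(\pi)}}=1\miff j=\ell(\pi).
\]
\end{lemma}
\begin{proof}
Set $\epsilon=s-r$. Call $c_1<\ldots<c_n$ a \emph{spike} (in a given outcome) if $e_{c_nc_n}=1$ and $e_{c_jc_n}=0$ for all $j<n$. Call a subset of $\Gamma$ of size $Pn$ \emph{possible} if, with positive probability, its $P$ consecutive blocks of size $n$ are all spikes.

Fix integers $u\geq 2n/\epsilon$ and $v\geq 2P/\epsilon$. In a set of size $u+1$ with largest element $d$, consider the number of $c<d$ such that $e_{dd}=1$ and $e_{cd}=0$. This number is at most $u$, and its expectation is at least $\epsilon u$. So with probability at least $\epsilon/2$ it is at least $\epsilon u/2\geq n$, and then the set contains a spike. Among $v$ consecutive such sets, the expected number containing a spike is at least $P$. It follows that every subset of $\Gamma$ of size $v(u+1)$ has a possible subset.

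By Ramsey's theorem, if $m_0$ is large then there is $\Gamma'\seq\Gamma$ of size $2Pn$, all of whose subsets of size $Pn$ are possible. Split $\Gamma'$ into $P$ consecutive blocks of size $2n$, and let $c^\pi_1,\ldots,c^\pi_n$ be the last $n$ elements of block $\pi$. Given $\ell$, select from each block $\pi$ the $n$ consecutive elements ending at $c^\pi_{\ell(\pi)}$. The selected elements form a possible set, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:derandom}
For every $n$ there are $m$ and $N$ such that any $(r,s,\delta)$-array on $[N]$ with $m$ breaks contains an interval pattern of size $n$ with positive probability.
\end{proposition}
\begin{proof}
Below, $E$ ranges over the $2^{n-1}$ convex equivalence relations on $[n]$. Obtain $m_0$ from Lemma \ref{lem:spikes} with $P=2^{n-1}$, and choose $m\geq 1$ with $\delta(m+1)\geq m_0$. Suppose that for every $N$ there is an array on $[N]$ with $m$ breaks which almost surely contains no interval pattern of size $n$.

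For a finite set $S$ of indices, let $A_S$ record which of the events indexed inside $S$ occur, with $S$ relabeled as $[|S|]$. Given $N'$, Ramsey's theorem provides a restriction of one of our arrays to a set of size $N'$, on which the distribution of $A_S$ depends only on $|S|$, up to an error of $1/N'$. Relabel this set as $[N']$, and take a limit point of the distributions as $N'\to\infty$. Each instance of (A1)--(A3) is a closed condition on finitely many events, and so is the statement that a specified pattern has probability zero. Thus we obtain an $(r,s,\delta)$-array on $\N$ such that $(A_S)$ is spreadable and, almost surely, there is no interval pattern of size $n$. We will contradict this last property.

We may assume that the array is represented as in Theorem \ref{thm:Kal}. For $J$ disjoint from $B\in[\N]^m$, put $\xi^B_J=(\xi_{J\cup I})_{\emptyset\neq I\seq B}\in[0,1]^{2^m-1}$. Define the \emph{$B$-class} of $i\notin B$ to be the number of elements of $B$ below $i$. Then there are $\{0,1\}$-valued Borel functions $\gamma_c$ and $\tau_{cd}$, for $0\leq c\leq d\leq m$, such that
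\begin{align*}
\mathbf{1}_{G(i,B)}&=\gamma_c(\xi_\emptyset,\xi^B_\emptyset,\xi_i,\xi^B_i),\\
\mathbf{1}_{\Theta(k,i,B)}&=\tau_{cd}(\xi_\emptyset,\xi^B_\emptyset,\xi_i,\xi^B_i,\xi_k,\xi^B_k,\xi_{ik},\xi^B_{ik})
\end{align*}
whenever $i$ has $B$-class $c$ and $k$ has $B$-class $d$.

In order to compare different choices of classes, we use an auxiliary experiment. Consider random tuples
\[
V=(V^*,V'),\quad Y=(Y^*,(Y^c)_c),\quad X=(X^*,(X^d)_d),\quad W=(W^*,(W^{cd})_{c\leq d}),
\]
with all entries independent. The starred entries are uniform in $[0,1]$, and the others are uniform in $[0,1]^{2^m-1}$. Define
\begin{align*}
\Gamma(V,Y)&=\{c:\gamma_c(V^*,V',Y^*,Y^c)=1\},\\
e_{cd}(V,Y,X,W)&=\tau_{cd}(V^*,V',Y^*,Y^c,X^*,X^d,W^*,W^{cd}),
\end{align*}
and let $\bar{e}_{cd}(V,Y)$ be the average of $e_{cd}$ over $X$ and $W$.
\medskip

\noindent\emph{Claim 1}: Almost surely, for all $c\in\Gamma(V,Y)$ we have $\bar{e}_{cc}(V,Y)\geq s$, and $\bar{e}_{cd}(V,Y)\leq r$ for all $d>c$.

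\noindent\emph{Proof:} Fix $c\leq d$ and $l\geq 1$. Choose $B$ and $i<k_1<\ldots<k_l$ such that $i$ has $B$-class $c$ and each $k_j$ has $B$-class $d$. The events $\Theta(k_j,i,B)$ are conditionally independent given $\xi_\emptyset,\xi^B_\emptyset,\xi_i,\xi^B_i$. So (A2) and (A3) say that
\[
\bE\big(\mathbf{1}_{c\in\Gamma}\cdot\bar{e}_{cd}^{\,l}\big)\leq r^l\quad\text{if $c<d$,}\qquad\text{and}\qquad \bE\big(\mathbf{1}_{c\in\Gamma}\cdot(1-\bar{e}_{cc})^l\big)\leq(1-s)^l.
\]
Take $l$-th roots and let $l\to\infty$.\claim
\medskip

Number the classes of each $E$ from left to right, starting at $1$, and let $\ell_E(b)$ be the number of the class of $b$. Let $Y_a$, $X_b$, $W_{ab}$, for $a,b\in[n]$, be copies of $Y$, $X$, $W$ which are independent of each other and of $V$.
\medskip

\noindent\emph{Claim 2}: There are integers $0\leq c^E_1<\ldots<c^E_n\leq m$, for each $E$, such that the following holds with positive probability. For all $a,b\in[n]$, all $E$, and all $j\leq\ell_E(b)$,
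\begin{equation*}
e_{c^E_j\,c^E_{\ell_E(b)}}(V,Y_a,X_b,W_{ab})=1\miff j=\ell_E(b).\tag{$\dagger$}
\end{equation*}

\noindent\emph{Proof:} By (A1), $\bE|\Gamma(V,Y_1)|\geq\delta(m+1)\geq m_0$. So with positive probability, $|\Gamma(V,Y_1)|\geq m_0$ and the conclusion of Claim 1 holds for $(V,Y_1)$. Fix such a value of $(V,Y_1)$, and apply Lemma \ref{lem:spikes} to the variables $e_{cd}(V,Y_1,X,W)$ on $\Gamma(V,Y_1)$, with the relations $E$ as the indices $\pi$. This gives integers $c^E_j$. For each $b$, the function $E\mapsto\ell_E(b)$ shows that the instances of $(\dagger)$ with $a=1$ and this $b$ hold together with positive probability. The pairs $(X_b,W_{1b})$ are independent, so the same is true for all $b$ at once.

There are only finitely many choices for the integers $c^E_j$. So for one fixed choice, the instances of $(\dagger)$ with $a=1$ all hold with positive probability. Let $\Phi$ be the conditional probability of this event given $V,X_1,\ldots,X_n$. Then all instances of $(\dagger)$ hold with probability $\bE(\Phi^n)>0$.\claim
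\medskip

Now return to the array. Choose $i_1<k_1<\ldots<i_n<k_n$ large and far apart. We can then choose pairwise disjoint sets $B_E\in[\N]^m$, avoiding these indices, such that $i_a$ and $k_a$ both have $B_E$-class $c^E_{\ell_E(a)}$ for all $a$. Let $H_E$ be the event that, for all $a\leq b$, $\Theta(k_b,i_a,B_E)$ occurs if and only if $aEb$. Put
\[
\zeta=(\xi_\emptyset,\xi_{i_a},\xi_{k_b},\xi_{i_ak_b})_{a\leq b}\makebox[.5in]{and}\zeta^*=(V^*,Y_a^*,X_b^*,W_{ab}^*)_{a\leq b},
\]
and let $h_E(\zeta)$ be the conditional probability of $H_E$ given $\zeta$.

Fix $E$, and abbreviate $c^E_{\ell_E(a)}$ to $c(a)$. The event $H_E$ is determined by
\[
\big(\zeta,\ \xi^{B_E}_\emptyset,\ \xi^{B_E}_{i_a},\ \xi^{B_E}_{k_b},\ \xi^{B_E}_{i_ak_b}\big)_{a\leq b},
\]
and this tuple has the same distribution as
\[
\big(\zeta^*,\ V',\ Y_a^{c(a)},\ X_b^{c(b)},\ W_{ab}^{c(a)c(b)}\big)_{a\leq b}.
\]
Under this correspondence, $H_E$ becomes the conjunction of the instances of $(\dagger)$ for $E$ with $a\leq b$ and $j=\ell_E(a)$. So $h_E(\zeta^*)$ is at least the conditional probability, given $\zeta^*$, of the event in Claim 2. This holds for every $E$, and therefore $\prod_Eh_E(\zeta)>0$ with positive probability.

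Since the sets $B_E$ are disjoint, the events $H_E$ are conditionally independent given $\zeta$. Thus $\bP(\bigcap_EH_E)=\bE\prod_Eh_E(\zeta)>0$. But any outcome in $\bigcap_EH_E$ contains an interval pattern of size $n$, which is the desired contradiction.
\end{proof}

\subsection{From measures to patterns}
The next lemma carries out the construction described at the start of the section. We cannot assume that iterated Morley products of $\mu$ and $\nu$ are defined, and Fact \ref{fact:radon}$(c)$ will serve as a substitute.

\begin{lemma}\label{lem:build}
Let $\mu\in\kM_x(\cU)$ and $\nu\in\kM_y(\cU)$ be $M$-invariant, let $\theta(x,y,z)$ be an $\cL_M$-formula, and fix $0<r<s<1$ and $\delta>0$. Suppose there are a nonempty set $Z\seq S_z(M)$, and closed subsets $C$ and $D_t$ (for $t\in Z$) of $S_{yz}(M)$, such that:
\begin{enumerate}[$(i)$]
\item $F^\theta_\mu\leq r$ on $C$, and $F^\theta_\mu\geq s$ on each $D_t$;
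\item $(\nu\otimes t)(D_t)\geq\delta$ for each $t\in Z$;
\item if $V\seq S_z(M)$ is a clopen set meeting $Z$, and $U\seq S_{yz}(M)$ is a clopen set disjoint from $C$, then $D_t\cap U=\emptyset$ for some $t\in V\cap Z$.
\end{enumerate}
Then $\theta$ codes intervals.
\end{lemma}
\begin{proof}
Fix $m$ and $N$. Let $B$ range over the $m$-element subsets of $[N]$, and let $\bar{z}=(z_B)_B$ consist of copies of $z$. For $0\leq n\leq N$, let $\Omega_n$ be the Stone space whose points consist of a complete type over $M$ in the variables $\bar{z},x_1,y_1,\ldots,x_n,y_n$, together with one bit for each pair $(i,B)$ with $i\in[n]$. Let $G(i,B)$ be the clopen set where this bit is $1$. For $i<k\leq n$, let $\Theta(k,i,B)$ be the clopen set given by $\theta(x_k,y_i,z_B)$.
\medskip

\noindent\emph{Claim}: For each $n\leq N$ and each family $(t_B)_B$ in $Z$, there is a measure $\bP$ on $\Omega_n$ such that the following hold for all $B$ and all $i\in[n]$.
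\begin{enumerate}
\item Almost surely, $\tp(z_B/M)=t_B$.
\item $\bP(G(i,B))\geq\delta$.
\item Almost surely on $G(i,B)$, the type $\tp(y_i,z_B/M)$ lies in $C$ if $B$ meets $(i,n]$, and lies in $D_{t_B}$ otherwise.
\item For $i<k_1<\ldots<k_l\leq n$, the inequality in (A2) holds if $B$ meets $(i,k_1]$, and the inequality in (A3) holds if $B$ misses $(i,k_l]$.
\end{enumerate}

\noindent\emph{Proof:} For $n=0$, take the Dirac measure at any type satisfying (1). Assume the claim for $n-1$, and fix $(t_B)_B$. We proceed in three steps.

First we pass to a limit. Let $\alpha$ range over the choices of a clopen set $U$ disjoint from $C$, together with clopen neighborhoods $V_B$ of $t_B$ for those $B$ containing $n$. These choices are directed by enlarging $U$ and shrinking the $V_B$. If $n\in B$, use $(iii)$ to pick $t^\alpha_B\in V_B\cap Z$ with $D_{t^\alpha_B}\cap U=\emptyset$. If $n\notin B$, put $t^\alpha_B=t_B$. Let $\bP^\alpha$ be a measure on $\Omega_{n-1}$ given by the induction hypothesis for $(t^\alpha_B)_B$, and let $\bP_0$ be a cluster point of this net. Then $\bP_0$ satisfies (1), as well as (2) and (4) for indices below $n$.

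The measure $\bP_0$ also satisfies (3) for $i<n$, with the interval $(i,n]$. If $n\notin B$, this is a closed condition satisfied by every $\bP^\alpha$. Suppose $n\in B$, and let $U'$ be a clopen set disjoint from $C$. For large $\alpha$, the set $U'$ is disjoint from $C\cup D_{t^\alpha_B}$. So the clopen event that $G(i,B)$ occurs and $\tp(y_i,z_B/M)\in U'$ is $\bP^\alpha$-null for large $\alpha$, and hence is $\bP_0$-null. Now (3) follows from Fact \ref{fact:radon}$(a)$.

Next we add the variable $x_n$. Let $\cK$ be the set of measures $\bP'$ on the enlarged space such that, for all clopen $A\seq\Omega_{n-1}$, all $i<n$, and all $B$,
\begin{align*}
\bP'\big(A\cap G(i,B)\cap\Theta(n,i,B)\big)&\leq r\,\bP'(A)&&\text{if $B$ meets $(i,n]$,}\\
\bP'\big((A\cap G(i,B))\setminus\Theta(n,i,B)\big)&\leq(1-s)\,\bP'(A)&&\text{otherwise.}
\end{align*}
This set is closed and convex. The measure $\bP_0$ is concentrated on the closed set of points satisfying the requirements in (3). Given such a point, realize its type in $\cU$ and let $x_n$ be distributed according to $\mu$ over this realization. By $(i)$, this extends the Dirac measure at the point to a member of $\cK$. So by Fact \ref{fact:radon}$(c)$, $\bP_0$ extends to some $\bP_1\in\cK$. The instances of (4) with $k_l=n$ follow by taking $A$ to be the corresponding event for $k_1,\ldots,k_{l-1}$.

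Finally we add $y_n$ and the new bits. Let $\cK'$ be the closed convex set of measures on $\Omega_n$ satisfying (2) and (3) for $i=n$ and all $B$. Given a point of the previous space which satisfies (1), realize its type and let $y_n$ be distributed according to $\nu$ over the realization. Set the bit for $(n,B)$ to $1$ exactly when $\tp(y_n,z_B/M)\in D_{t_B}$. The resulting measure is regular, as there are only finitely many bits. It belongs to $\cK'$ by $(ii)$, since $\tp(y_n,z_B/M)$ has distribution $\nu\otimes t_B$. So $\bP_1$ extends to a member of $\cK'$, again by Fact \ref{fact:radon}$(c)$.\claim
\medskip

Taking $n=N$, we obtain an $(r,s,\delta)$-array on $[N]$ with $m$ breaks. If an outcome of this array contains an interval pattern, then a realization of its type contains an interval pattern for $\theta$ of the same size. As $m$ and $N$ were arbitrary, $\theta$ codes intervals by Proposition \ref{prop:derandom}.
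\end{proof}

Theorem B$(a)$ is a consequence of the following local statement.

\begin{theorem}\label{thm:main}
Let $\mu\in\kM_x(\cU)$ and $\nu\in\kM_y(\cU)$ be $M$-invariant, and let $\lambda\in\kM_z(M)$. Assume that $\mu\otimes\nu$, $\nu\otimes\lambda$, and $\mu\otimes(\nu\otimes\lambda)$ are defined. Let $\theta(x,y,z)$ be an $\cL_M$-formula such that neither $\theta$ nor $\neg\theta$ codes intervals. Then $F^\theta_{\mu\otimes\nu}$ is $\lambda$-measurable, and
\[
\int_{S_z(M)}F^\theta_{\mu\otimes\nu}\,d\lambda=(\mu\otimes(\nu\otimes\lambda))(\theta(x,y,z)).
\]
\end{theorem}
\begin{proof}
Write $f=F^\theta_\mu$, $\kappa=\nu\otimes\lambda$, and $\kappa_t=\nu\otimes t$ for $t\in S_z(M)$. By assumption and Remark \ref{rem:fiber}, $f$ is measurable with respect to $\kappa$ and every $\kappa_t$, and $F^\theta_{\mu\otimes\nu}(t)=\int f\,d\kappa_t$. If $h$ is the indicator function of a clopen subset of $S_{yz}(M)$, then $t\mapsto\int h\,d\kappa_t$ is $\lambda$-measurable and
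\begin{equation*}
\int h\,d\kappa=\int\left(\int h\,d\kappa_t\right)d\lambda(t).\tag{$\dagger\dagger$}
\end{equation*}
The same holds for continuous $h$ by uniform approximation. It holds for indicators of closed $G_\delta$ sets by monotone convergence, since these sets are countable intersections of clopen sets.

Fix $\epsilon>0$. By the theorems of Lusin and Tietze, there are a closed set $K\seq S_{yz}(M)$ with $\kappa(K)>1-\epsilon$, and a continuous $g\colon S_{yz}(M)\to[0,1]$ which agrees with $f$ on $K$. By regularity, there is a closed $G_\delta$ set $K'\supseteq K$ with $\kappa(K'\setminus K)=0$.
\medskip

\noindent\emph{Claim}: For $\lambda$-almost all $t$, we have $\kappa_t(K'\cap\{f\neq g\})=0$.

\noindent\emph{Proof:} Suppose not. A countable union of $\lambda$-null sets is null. So, after possibly replacing $\theta$, $f$, $g$ by $\neg\theta$, $1-f$, $1-g$, there are rationals $0<r<s<1$ and $\delta>0$ such that
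\[
Z_0=\{t\in S_z(M):\kappa_t(K'\cap\{g\leq r\}\cap\{f\geq s\})>\delta\}
\]
is not $\lambda$-null. (This set need not be measurable.) Remove from $Z_0$ all clopen sets that meet it in a null set, and call the result $Z$. By Fact \ref{fact:radon}$(a)$, $Z_0\setminus Z$ is null. Hence $Z$ is nonempty, and any clopen set meeting $Z$ meets it in a non-null set.

Let $C=K\cap\{g\leq r\}$ and $C'=K'\cap\{g\leq r\}$. For $t\in Z$, choose a closed set $D_t\seq C'\cap\{f\geq s\}$ with $\kappa_t(D_t)\geq\delta$. By passing to the support of the restriction of $\kappa_t$ to $D_t$, we may assume that any open set meeting $D_t$ meets it in positive $\kappa_t$-measure. Conditions $(i)$ and $(ii)$ of Lemma \ref{lem:build} hold.

To verify $(iii)$, let $V$ and $U$ be as in that condition. Then $U\cap C'$ is a closed $G_\delta$ subset of $K'\setminus K$. By $(\dagger\dagger)$, we have $\kappa_t(U\cap C')=0$ for almost all $t$, and thus for some $t\in V\cap Z$. For this $t$, the set $D_t$ is disjoint from $U$. So $\theta$ codes intervals by Lemma \ref{lem:build}, contrary to our assumption.\claim
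\medskip

By the Claim, for almost all $t$,
\[
\left|F^\theta_{\mu\otimes\nu}(t)-\int g\,d\kappa_t\right|\leq 1-\kappa_t(K').
\]
By $(\dagger\dagger)$, the right side is measurable and has integral less than $\epsilon$. We also have $|\int g\,d\kappa-\int f\,d\kappa|<\epsilon$. Applying $(\dagger\dagger)$ to $g$, we see that $F^\theta_{\mu\otimes\nu}$ lies almost everywhere between two $\lambda$-measurable functions whose integrals are within $2\epsilon$ of $\int f\,d\kappa$. Letting $\epsilon\to 0$ yields both conclusions.
\end{proof}

Call an $M$-invariant measure $\mu$ \textbf{universally measurable} over $M$ if $\mu\otimes\lambda$ is defined for all measures $\lambda$ over $M$. This property holds for Borel-definable measures, and it passes to larger models by Fact \ref{fact:radon}$(b)$. So Theorem \ref{thm:main} immediately gives a class of global measures on which the product is both total and associative.

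\begin{corollary}\label{cor:univ}
Assume $T$ does not code intervals. If $\mu\in\kM_x(\cU)$ and $\nu\in\kM_y(\cU)$ are universally measurable over $M$, then so is $\mu\otimes\nu$, and $(\mu\otimes\nu)\otimes\lambda=\mu\otimes(\nu\otimes\lambda)$ for all $\lambda\in\kM_z(\cU)$. In particular, any finite Morley product of Borel-definable measures is defined and independent of the bracketing.
\end{corollary}

\section{Coding intervals in NTP$_2$ theories}\label{sec:NTP2}

We now prove Theorem B$(b)$. The only feature of NTP$_2$ we need is the familiar one that consistency of the paths in an indiscernible array forces consistency of the rows (see \cite{Che}). We apply it first in the variable $z$, and then in the variable $x$. A different connection between NTP$_2$ and convex equivalence relations appears in \cite{GHS}.

An \textbf{indiscernible system} is a family $(d_S)$ of finite (possibly empty) tuples, indexed by the finite subsets of $\Q$, such that the type of $d[F]:=(d_S)_{S\seq F}$ depends only on $|F|$. Given such a system, a formula $\psi(w,d[F])$ is \textbf{repeatable} if $\bigwedge_{j=1}^N\psi(w,d[F_j])$ is consistent for all $N$ and all sets $F_1<\ldots<F_N$ of size $|F|$.

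\begin{lemma}\label{lem:dup}
Assume $T$ is NTP$_2$, and fix an indiscernible system. Let $F^-<F^1<F^2<F^+$ be finite subsets of $\Q$ with $|F^1|=|F^2|$. If $\psi(w,d[F^-\cup F^1\cup F^+])$ is repeatable, then so is
\[
\psi(w,d[F^-\cup F^1\cup F^+])\wedge\psi(w,d[F^-\cup F^2\cup F^+]).
\]
\end{lemma}
\begin{proof}
Fix $N$. Choose open intervals $J_{u,j}$ of $\Q$, for $u\in\N$ and $j\in[N]$, which are disjoint and arranged in lexicographic order. Inside $J_{u,j}$, choose sets
\[
F^-_{u,j}<F^1_{u,j}<F^2_{u,j}<F^3_{u,j}<\ldots<F^+_{u,j},
\]
where $|F^\pm_{u,j}|=|F^\pm|$ and $|F^v_{u,j}|=|F^1|$ for all $v\in\N$. The formulas
\[
\Psi_{u,v}(w):=\bigwedge_{j=1}^N\psi(w,d[F^-_{u,j}\cup F^v_{u,j}\cup F^+_{u,j}])
\]
are instances of a single formula. By repeatability, $\{\Psi_{u,h(u)}:u\in\N\}$ is consistent for every $h$. If $\Psi_{1,1}\wedge\Psi_{1,2}$ were inconsistent then, by indiscernibility, each row $\{\Psi_{u,v}:v\in\N\}$ would be $2$-inconsistent, and we would have TP$_2$. So $\Psi_{1,1}\wedge\Psi_{1,2}$ is consistent. It is a conjunction of $N$ consecutive copies of the formula in the statement.
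\end{proof}

We refer to an application of this lemma as \emph{duplicating} the block $F^1$.

\begin{theorem}\label{thm:NTP2}
Assume $T$ is NTP$_2$. If an $\cL$-formula $\theta(x,y,z)$ codes intervals, then it has IP$_2$.
\end{theorem}
\begin{proof}
By Ramsey's theorem and compactness, there is an indiscernible sequence $(a_i,b_i)_{i\in\Q}$ such that each finite subsequence extends to an interval pattern for $\theta$. We view it as an indiscernible system with $d_{\{i\}}=(a_i,b_i)$.

Consider words $\mathbf{w}$ in the letters $\alpha_l$ and $\beta_l$, for $l\in\N$. Place the letters of $\mathbf{w}$ in order on a finite subset of $\Q$. Let $\psi_{\mathbf{w}}(z)$ be the conjunction, over all positions $i<k$ carrying letters $\beta_l$ and $\alpha_{l'}$ respectively, of
\[
\theta(a_k,b_i,z)\text{ if $l=l'$,}\makebox[.6in]{and}\neg\theta(a_k,b_i,z)\text{ if $l<l'$.}
\]
No condition is imposed when $l>l'$. Call $\mathbf{w}$ repeatable if $\psi_{\mathbf{w}}$ is. Deleting letters preserves repeatability.
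\medskip

\noindent\emph{Claim}: If every $\beta$-letter in $\mathbf{w}$ precedes every $\alpha$-letter, then $\mathbf{w}$ is repeatable.

\noindent\emph{Proof:} Let $n$ bound the subscripts in $\mathbf{w}$. For $l\leq n$, put
\[
\mathbf{u}_l=\beta_l\beta_{l+1}\cdots\beta_n\alpha_n\cdots\alpha_{l+1}\alpha_l\makebox[.5in]{and}\mathbf{w}_l=\beta_1\alpha_1\cdots\beta_{l-1}\alpha_{l-1}\mathbf{u}_l.
\]
The word $\mathbf{w}_n=\beta_1\alpha_1\cdots\beta_n\alpha_n$ is repeatable, as witnessed by convex equivalence relations with classes of size two. Suppose $\mathbf{w}_{l+1}$ is repeatable. It ends with the block $\alpha_l\mathbf{u}_{l+1}$. Duplicate this block, and then keep only $\mathbf{u}_{l+1}$ from the first copy and only $\alpha_l$ from the second. The resulting word is $\mathbf{w}_l$. All subscripts in $\mathbf{u}_{l+1}$ exceed $l$, so $\psi_{\mathbf{w}_l}$ imposes no condition between the two copies. Thus $\mathbf{w}_l$ is repeatable by Lemma \ref{lem:dup}.

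By downward induction, $\mathbf{w}_1=\beta_1\cdots\beta_n\alpha_n\cdots\alpha_1$ is repeatable. There are no conditions between two $\beta$-letters or between two $\alpha$-letters. So we may duplicate the block $\beta_1\cdots\beta_n$ and the block $\alpha_n\cdots\alpha_1$ as often as we like. We then obtain $\mathbf{w}$ by deleting letters.\claim
\medskip

Fix $n\geq 2$. Given $N$, let $g=\{g(1)<\ldots<g(n)\}$ range over the $n$-element subsets of $[N]$, and let $h$ range over the functions $[n]\times[N]\to[N]$. Assign distinct positions in $\Q$ to all $g$ and $h$, with every $g$ before every $h$. Write $b_g$ and $a_h$ for the corresponding terms of our sequence. For $(j,u)\in[n]\times[N]$, apply the Claim to the word with $\beta_{g(j)}$ at each position $g$ and $\alpha_{h(j,u)}$ at each position $h$. We obtain a tuple $c_{j,u}$ such that each $a_h$ satisfies
\begin{equation*}
\theta(x,b_g,c_{j,u})\text{ if $g(j)=h(j,u)$,}\makebox[.45in]{and}\neg\theta(x,b_g,c_{j,u})\text{ if $g(j)<h(j,u)$.}\tag{$*$}
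\end{equation*}
In particular, for any $F\seq[N]$ and $h\colon[n]\times F\to F$, the conditions $(*)$ with $g\in[F]^n$, $j\in[n]$, and $u\in F$ are jointly consistent. By Ramsey's theorem and compactness, there is a new indiscernible system, with $d_g=b_g$ for $g\in[\Q]^n$ and $d_{\{u\}}=(c_{1,u},\ldots,c_{n,u})$, which has this property for all finite $F\seq\Q$. We work in this system from now on.

Given $u<I_1<\ldots<I_n$, where each $I_j\seq\Q$ has finite even size, let $\chi(x)$ be the formula expressing that, for all $g\in I_1\times\ldots\times I_n$ and $j\in[n]$,
\[
\theta(x,b_g,c_{j,u})\miff\text{$g(j)$ occupies an even position in $I_j$.}
\]
If every $I_j$ has size two, then $\chi$ is repeatable. Indeed, given finitely many consecutive copies of $(u,I_1,\ldots,I_n)$, apply $(*)$ with $h(j,u)=\max I_j$ in each copy. Moreover, duplicating the block $I_j$ turns $\chi$ into the formula of the same kind with $I_j$ twice as long. So by Lemma \ref{lem:dup}, we may arrange that $|I_j|\geq 2n$ for all $j$ and that $\chi$ has a realization $a$.

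Let $R\seq[n]\times[n]$. For $i,j\in[n]$, let $g_i(j)$ be the element of $I_j$ in position $2i$ if $(i,j)\in R$, and in position $2i-1$ otherwise. Then $\theta(a,b_{g_i},c_{j,u})$ holds exactly when $(i,j)\in R$. The relative order of $u$ and the points $g_i(j)$ does not depend on $R$, and so neither does the type of $(b_{g_1},\ldots,b_{g_n},c_{1,u},\ldots,c_{n,u})$. Thus any one of these tuples witnesses the definition of IP$_2$ for $n$.
\end{proof}

\begin{remark}
A formula $\theta(x,y,z)$ has the functional order property FOP$_2$ of Terry and Wolf (see \cite{ACT}) if there are $a_k$, $b_i$, and $c_f$, for $i,k\in\N$ and $f\colon\N\to\N$, such that $\theta(a_k,b_i,c_f)$ holds exactly when $k\leq f(i)$. Such a formula codes intervals: let $f(i)$ be the largest element of the $E$-class of $i$. So Theorem \ref{thm:NTP2} also shows that FOP$_2$ and IP$_2$ coincide in NTP$_2$ theories.
\end{remark}

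\section{Failure of associativity}\label{sec:fail}

It remains to prove Theorem B$(c)$. As with the counterexample in \cite{CGH}, the failure comes from an uncountable union of null sets. The difficulty in an arbitrary theory is to control measurability for all formulas. We do this by working in the Skolem hull of a generalized indiscernible.

\begin{theorem}\label{thm:fail}
Suppose the $\cL$-formula $\theta(x,y,z)$ has IP$_2$. Then there are $M\prec\cU$, types $p\in S_x(\cU)$ and $q\in S_y(\cU)$ finitely satisfiable in $M$, and $\lambda\in\kM_z(M)$, such that $q\otimes\lambda$, $p\otimes(q\otimes\lambda)$, and $(p\otimes q)\otimes\lambda$ are defined, and
\[
((p\otimes q)\otimes\lambda)(\theta(x,y,z))=1\makebox[.6in]{while}(p\otimes(q\otimes\lambda))(\theta(x,y,z))=0.
\]
\end{theorem}
\begin{proof}
Define an ordered tripartite hypergraph $H$ with parts $H_1<H_2<H_3$ as follows. Let $H_3=2^{\N}$ with the lexicographic order, let $H_2=\N$, and let $H_1$ be the set of finite subsets of $2^{\N}$, ordered arbitrarily. Declare that $R(S,k,c)$ holds if $c$ agrees with some element of $S$ on the first $k$ coordinates.

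By \cite[Proposition 5.2]{CPT}, a formula with IP$_2$ encodes the generic ordered tripartite hypergraph by a generalized indiscernible. Apply this in a Skolemization of $T$, and use compactness. We obtain tuples $(d_v)_{v\in H}$ such that $\theta(d_S,d_k,d_c)$ holds if and only if $R(S,k,c)$ does, and such that the type of $(d_{v_1},\ldots,d_{v_n})$ in the Skolem language depends only on the quantifier-free type of $(v_1,\ldots,v_n)$ in $H$. Let $M\prec\cU$ be the $\cL$-reduct of their Skolem hull. For each $\cL_M$-formula $\phi(x,y,z)$, the set
\[
\phi^H=\{(S,k,c)\in H_1\times H_2\times H_3:M\models\phi(d_S,d_k,d_c)\}
\]
is then quantifier-free definable in $H$ with parameters. Note that $\theta^H=R$.

Let $Z^*$ and $X^*$ be the Stone spaces of the algebras of quantifier-free definable subsets of $H_3$ and of $H_2\times H_3$, respectively. The map $\phi\mapsto\phi^H$ induces continuous maps $Z^*\to S_z(M)$ and $X^*\to S_{yz}(M)$. The uniform measure on $2^{\N}$ induces a measure $\lambda^*$ on $Z^*$, and we let $\lambda$ be its image. Choose an ultrafilter $\cV$ on $H_1$ containing $\{S:c\in S\}$ for every $c\in 2^{\N}$, and a nonprincipal ultrafilter $\cW$ on $H_2$. Put
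\[
p=\lim_{S\to\cV}\tp(d_S/\cU)\makebox[.5in]{and}q=\lim_{k\to\cW}\tp(d_k/\cU).
\]

Write $[\,\cdot\,]$ for truth values. Pulled back to points $u\in Z^*$ and $v\in X^*$, the functions $F^\phi_q$ (for $\phi$ not involving $x$), $F^\phi_{p\otimes q}$, and $F^\phi_p$ become, respectively,
\[
\lim_k\,[\phi^H(k,z)\in u],\qquad\lim_S\lim_k\,[\phi^H(S,k,z)\in u],\qquad\lim_S\,[\phi^H(S,y,z)\in v].
\]
These expressions make sense with any quantifier-free formula over $H$ in place of $\phi^H$, and they respect Boolean operations. So by Fact \ref{fact:radon}$(b)$, it suffices to check their measurability for atomic formulas. An atomic formula involving at most one of $x$, $y$, $z$ gives continuous functions. For a fixed $k$, the formula $R(S,k,z)$ holds identically for $\cV$-almost all $S$, and the same is true of $R(S,y,c)$ for a fixed $c$. So $R(x,k,z)$ and $R(x,y,c)$ give constant functions. This leaves $R(x,y,z)$ and the formulas $R(S,y,z)$.

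For $u\in Z^*$, let $t(u)$ be the unique point of $2^{\N}$ whose cylinder neighborhoods all belong to $u$. The map $t$ is continuous, and it sends $\lambda^*$ to the uniform measure. We have
\[
\lim_k\,[R(S,k,z)\in u]=[t(u)\in S],\makebox[.7in]{and so}\lim_S\lim_k\,[R(S,k,z)\in u]=1.
\]
These functions of $u$ are Borel. Hence $q\otimes\lambda$ and $(p\otimes q)\otimes\lambda$ are defined, and the latter gives $\theta$ measure $1$.

Integrating the first of the three expressions against $\lambda^*$ defines a measure $\kappa^*$ on $X^*$, whose image is $q\otimes\lambda$. For each $S$,
\[
\kappa^*(R(S,y,z))=\lambda^*(t^{-1}(S))=0.
\]
So no formula $R(S,y,z)$ belongs to a point in the support of $\kappa^*$. It follows that the pullback of $F^\theta_p$ vanishes on this support, and that the pullback of every $F^\phi_p$ is continuous there. Hence $p\otimes(q\otimes\lambda)$ is defined and gives $\theta$ measure $0$.
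\end{proof}

This completes the proof of Theorem B, and therefore of Theorem A.

\section{Final Remarks}\label{sec:extra}

\subsection{A $2$-dependent counterexample}
Let $T$ be the model completion of the theory of parameterized equivalence relations. It has a sort of objects, a sort of parameters, and a relation $E_z(x,y)$ which is an equivalence relation on objects for each parameter $z$. The formula $E_z(x,y)$ does not have IP$_2$, since no equivalence relation holds on exactly three cells of a $2\times 2$ grid. So $T$ is $2$-dependent, by quantifier elimination and \cite[Remark 5.1]{CPT}. We show that associativity nonetheless fails in $T$, even for global Borel-definable measures.

Let $M$ contain distinct objects $o_n,o'_n$ for $n\in\N$, and $m_t$ for $t\in 2^{\N}$. For a parameter $c$, let $t(c)\in 2^{\N}$ be the indicator of $\{n:E_c(o_n,o'_n)\}$. Call $c$ \emph{separating} if the objects $m_t$ are pairwise $E_c$-inequivalent. This is a closed condition on $\tp(c/M)$. Let $q(y)$ be the $M$-invariant type of a new object such that
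\[
E_c(y,b)\in q\miff\text{$c$ is separating and $E_c(m_{t(c)},b)$ holds.}
\]
Let $W\seq S_{yz}(M)$ be the set of types of pairs $(b,c)$ satisfying the right side. In the closed subspace where $z$ is separating, the clopen sets $E_z(m_t,y)$ are pairwise disjoint, and $W$ is closed in their union. So $W$ is Borel, and $q$ is Borel-definable by quantifier elimination. Moreover, $E_c(x,y)\in q\otimes q$ exactly when $c$ is separating, so $q\otimes q$ is Borel-definable too.

For $t\in 2^{\N}$, let $r_t(z)$ be the global type of a new parameter whose nonsingleton classes in $\cU$ are the pairs $\{o_n,o'_n\}$ with $t(n)=1$. Let $\lambda$ be the image of the uniform measure under the continuous map $t\mapsto r_t$. Then $((q\otimes q)\otimes\lambda)(E_z(x,y))=1$. However, $(q\otimes\lambda)(E_z(m_t,y))=0$ for each $t$, and these clopen sets cover $W$. By Fact \ref{fact:radon}$(a)$,
\[
(q\otimes(q\otimes\lambda))(E_z(x,y))=(q\otimes\lambda)|_M(W)=0.
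\]

Two questions remain. First, we do not know whether associativity fails in every theory that codes intervals. By Theorem B, only $2$-dependent theories with TP$_2$ are at issue. Second, Theorem \ref{thm:fail} provides measurability over the model $M$, and makes no such claim over larger models. We do not know whether every theory with IP$_2$ has a global Borel-definable counterexample like the one above.

\subsection{Fubini for Borel sets}
The gap analyzed in \cite[Section 3.2]{CG} concerns the identity $(\dagger\dagger)$ when $h$ is the indicator of a Borel set. One might hope that this identity holds for all Borel sets in sufficiently tame theories, which would explain associativity without any reference to $\mu$. In fact it fails for an open set in the theory of real closed fields.

Let $M=\R$, and let $\lambda\in\kM_z(M)$ be Lebesgue measure on $[0,1]$. Let $q(y)$ be the global type lying above all infinitesimals of $\cU$ and below all other positive elements. This type is finitely satisfiable in $M$. For $m\in\R$, the formula $|z-m|<y$ belongs to $q\otimes t$ exactly when $t$ has standard part $m$, and so it has measure zero for $q\otimes\lambda$. Let $U\seq S_{yz}(M)$ be the union of these clopen sets. Then $(q\otimes\lambda)(U)=0$, although $(q\otimes t)(U)=1$ for all $t$ in the support of $\lambda$. So even under NIP, the proof of Theorem \ref{thm:main} must use the fact that the integrand $f$ comes from an invariant measure.

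\end{document}
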